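# Hersch's argument on a spheroid: a short proof of the sharp quantitative Hersch inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zeng proved that every metric of area $4\pi$ on the two-sphere satisfies $\lambda_1^{-1}+\lambda_2^{-1}+\lambda_3^{-1}-\frac32\ge\frac9{160}(2-\lambda_1)^2$, with sharp constant and exponent. We give a short proof, including sharpness. We run Hersch's argument with a conformal map onto a spheroid whose axes are determined by the eigenvalues. The constant $9/160$ then comes from the formula for the area of a spheroid.

## 1. Introduction

Let $g$ be a smooth Riemannian metric on $\mathbb S^2$, with Laplace eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. Hersch [H] proved that if $\operatorname{Area}(g)=4\pi$, then
$$
H(g):=\frac1{\lambda_1}+\frac1{\lambda_2}+\frac1{\lambda_3}-\frac32\ \ge\ 0 .
$$
The main theorem of Wang and Zeng is the following sharp refinement.

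**Theorem 1** ([WZ1, Theorem 1.1]). *If $\operatorname{Area}(g)=4\pi$, then*
$$
H(g)\ge\frac9{160}\,(2-\lambda_1)^2 .
$$
*There are metrics of area $4\pi$ along which $\lambda_1\to2^-$ and $H/(2-\lambda_1)^2\to 9/160$. Thus both the constant and the exponent are sharp.*

**Previous work.** The only proof I know is the one in [WZ1]; the sequel [WZ2] extends Hersch's inequality to other manifolds. Remainders of a different kind, measured in negative Sobolev norms, appear in [KNPS] and [L].

The proof in [WZ1] uses a block decomposition of the inverse Laplacian, spherical moments up to order six, and cubic trial functions with an implicitly defined parameter. These functions need not have mean zero, which creates an error term. Three ranges of $\lambda_1$ are treated separately. Two require lengthy polynomial estimates, and the third uses the deep bounds $\lambda_2\le4$ and $\lambda_3\le6$ [N, KNPP]. Sharpness is obtained from a second variation formula.

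**What is new.** Let $\mathcal A(q_1,q_2,q_3)$ denote the surface area of the ellipsoid $\{\sum X_i^2/q_i=1\}\subset\mathbb R^3$. We deduce Theorem 1 in a few lines from the following inequality, which appears to be new.

**Theorem 2.** *For every metric $g$ on $\mathbb S^2$,*
$$
\operatorname{Area}(g)\le2\mathcal A(r,s,s),\qquad\text{where}\quad r=\frac1{\lambda_1},\quad s=\frac12\Big(\frac1{\lambda_2}+\frac1{\lambda_3}\Big).
$$

Sections 2–4 contain the whole proof of Theorems 1 and 2. It has no case distinctions, matrix estimates or variation formulas, and it uses no previously known eigenvalue bound. Section 5 is a supplement. It extends Theorem 2 to ellipsoids with three distinct axes and recovers the three-eigenvalue estimate [WZ1, Theorem 1.2] with a slightly better constant. The other results of [WZ1] are not treated here.

**Borrowed ideas.** Sphere-valued trial maps balanced by Möbius transformations are due to Hersch [H]. Obtaining further orthogonality relations from extra parameters and topology is familiar from [AsB, N, GNP]. The metrics that we use for sharpness were studied by Petrides [P] as critical metrics for combinations of eigenvalues.

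**Standard tools.** By uniformization, we assume that $g$ is conformal to the round metric of the unit sphere $\mathbb S^2\subset\mathbb R^3$. We also use three textbook facts.

* The Dirichlet integral $D(u)=\int|du|^2$ is conformally invariant. A conformal parametrization $X$ of a surface in $\mathbb R^3$ has $D(X)$ equal to twice the area of the surface.
* *Rayleigh's principle.* Let $\phi_0=1,\phi_1,\phi_2,\dots$ be an orthogonal eigenbasis of $L^2(dv_g)$. If $u\in W^{1,2}$ is orthogonal to $\phi_0,\dots,\phi_{i-1}$, then $\int u^2\,dv_g\le D(u)/\lambda_i$.
* *Poincaré–Hopf* [M, §6]. On a compact manifold with nonzero Euler characteristic, every continuous vector field that points outward along the boundary has a zero. (The continuous case follows from the smooth case by uniform approximation.)

## 2. The spheroid

Fix $r\ge s>0$. For $p\in\mathbb S^2$, let $\omega=\omega(\theta)$ run through the unit circle of $p^\perp$ at unit speed. The spheroid with axis $p$ and semi-axes $\sqrt r,\sqrt s,\sqrt s$ is parametrized by
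$$
X=\sqrt r\,z\,p+\sqrt s\,\sqrt{1-z^2}\;\omega,\qquad -1<z<1 .
$$
Its metric is
$$
\frac{w(z)}{1-z^2}\,dz^2+s(1-z^2)\,d\theta^2,\qquad w(z)=r(1-z^2)+sz^2\in[s,r]. \tag{1}
$$

### Its area

By (1), $\mathcal A(r,s,s)=4\pi\int_0^1\sqrt{sw}\,dz$. Integrate the identity
$$
\frac{s+w}2-\sqrt{sw}=\frac{(w-s)^2}{2(\sqrt s+\sqrt w)^2}
$$
over $[0,1]$. The denominator on the right lies between $8s$ and $8r$, and
$$
\int_0^1\frac{s+w}2\,dz=\frac{r+2s}3,\qquad \int_0^1(w-s)^2\,dz=\frac8{15}(r-s)^2 .
$$
Therefore
$$
\frac{(r-s)^2}{5r}\ \le\ r+2s-\frac3{4\pi}\mathcal A(r,s,s)\ \le\ \frac{(r-s)^2}{5s}. \tag{2}
$$

### Its Mercator parametrization

The function
$$
t(z)=\int_0^z\frac{\sqrt{w(\zeta)/s}}{1-\zeta^2}\,d\zeta
$$
is an odd increasing diffeomorphism from $(-1,1)$ onto $\mathbb R$. Write $z(t)$ for its inverse. In the coordinates $(t,\theta)$, the metric (1) is $s(1-z^2)(dt^2+d\theta^2)$. Likewise, the unit sphere, parametrized by $x=\tanh t\;p+\operatorname{sech}t\;\omega$, has metric $\operatorname{sech}^2t\,(dt^2+d\theta^2)$. Hence the map $x\mapsto X$ that matches these coordinates is conformal.

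Rescaling the axes of the spheroid to unit length turns this map into $F_p:\mathbb S^2\to\mathbb S^2$, given by
$$
F_p(\tanh t\;p+\operatorname{sech}t\;\omega)=z(t)\,p+\sqrt{1-z(t)^2}\;\omega,\qquad F_p(\pm p)=\pm p .
$$
The point $F_p(x)$ depends continuously on $(p,x)$. Since $z(t)$ and $\tanh t$ have the same sign,
$$
F_p(x)\cdot x>0\qquad\text{for all }x\in\mathbb S^2. \tag{3}
$$

Let $e_1=p,e_2,e_3$ be any orthonormal basis beginning with $p$, and put $f_i=e_i\cdot F_p$. The conformal map $x\mapsto X$ has components $\sqrt r f_1,\sqrt s f_2,\sqrt s f_3$. Conformality and rotational symmetry give, respectively,
$$
rD(f_1)+sD(f_2)+sD(f_3)=2\mathcal A(r,s,s),\qquad D(f_2)=D(f_3). \tag{4}
$$
The $f_i$ are continuous, smooth away from two points, and have finite Dirichlet integral. So they belong to $W^{1,2}(\mathbb S^2)$.

## 3. Proof of Theorem 2

Take $r\ge s$ as in Theorem 2, and let $B$ be the closed unit ball of $\mathbb R^3$. For $|a|<1$, let
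$$
\Phi_a(x)=a+\frac{1-|a|^2}{|x+a|^2}\,(x+a)
$$
be the usual Möbius transformation of $\mathbb S^2$. For $|a|=1$, put $\Phi_a\equiv a$. If $a_n\to a$ in $B$, then $\Phi_{a_n}(x)\to\Phi_a(x)$ for every $x\ne-a$. By dominated convergence, the vectors
$$
v_j(a,p)=\int_{\mathbb S^2}\phi_j\,(F_p\circ\Phi_a)\,dv_g\in\mathbb R^3,\qquad j=0,1,2,
$$
are continuous on $B\times\mathbb S^2$.

Consider the tangent vector field
$$
V(a,p)=\big(v_0,\ v_1-(v_1\cdot p)\,p\big)
$$
on $B\times\mathbb S^2$. It points outward along the boundary, because for $|a|=1$ inequality (3) gives
$$
v_0\cdot a=\operatorname{Area}(g)\,F_p(a)\cdot a>0.
$$
Since $\chi(B\times\mathbb S^2)=2$, the field has a zero $(a,p)$, necessarily with $|a|<1$. At this zero, $v_0=0$ and $v_1\in\mathbb Rp$.

Choose an orthonormal basis with $e_1=p$ and $e_3\perp v_2$, and put $u_i=f_i\circ\Phi_a$. Then
$$
\int u_i\phi_j\,dv_g=e_i\cdot v_j=0\qquad(0\le j<i\le3).
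$$
Also $u_1^2+u_2^2+u_3^2=1$ and $D(u_i)=D(f_i)$. Rayleigh's principle and (4) now give
$$
\operatorname{Area}(g)=\sum_{i=1}^3\int u_i^2\,dv_g\le\sum_{i=1}^3\frac{D(f_i)}{\lambda_i}=rD(f_1)+2sD(f_2)=2\mathcal A(r,s,s).\qquad\blacksquare
$$

## 4. Proof of Theorem 1

### The inequality

Let $\operatorname{Area}(g)=4\pi$ and take $r,s$ as in Theorem 2. Then $H=r+2s-\frac32$ and $\mathcal A(r,s,s)\ge2\pi$, so (2) gives
$$
H\ge\frac{(r-s)^2}{5r}. \tag{5}
$$
Put $\delta=2-\lambda_1$. Since $r=1/\lambda_1$, the formula for $H$ can be rewritten as
$$
\frac32\,\delta=\lambda_1H+\frac{2(r-s)}r. \tag{6}
$$
By (5) and (6),
$$
0\le\frac32\,\delta\le\lambda_1H+\sqrt{20\lambda_1H}.
$$
Suppose that $H<\frac9{160}\delta^2$. Then $\delta>0$, and dividing by $\frac32\delta$ yields
$$
1<\frac3{80}\lambda_1\delta+\sqrt{1-\frac\delta2}\ \le\ \frac3{40}\,\delta+1-\frac\delta4\ <\ 1 .
$$
This contradiction proves the inequality.

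### Sharpness

We use the metrics of [P] and verify the properties we need. Let $h$ be the induced metric on the ellipsoid $\{\sum X_i^2/q_i=1\}$, and let $\Delta_h$ be its nonnegative Laplacian. The vector $\Delta_hX$ is the outer unit normal multiplied by the sum of the principal curvatures. It is therefore a positive multiple of $(X_i/q_i)_{i=1}^3$. That is,
$$
\Delta_hX_i=\rho\,X_i/q_i\qquad(i=1,2,3)
$$
for a smooth function $\rho>0$.

For the metric $g_q=\rho h$, the coordinates $X_i$ are thus linearly independent eigenfunctions with eigenvalues $1/q_i$. Moreover,
$$
\operatorname{Area}(g_q)=\sum_i\int\frac{X_i^2}{q_i}\,dv_{g_q}=\sum_iD(X_i)=2\mathcal A(q).
$$
Pull $g_q$ back to $\mathbb S^2$ by $x\mapsto(\sqrt{q_i}\,x_i)_i$. As $q\to(\frac12,\frac12,\frac12)$, it converges uniformly to the unit round metric. By the min–max principle $\lambda_4(g_q)\to6$, whereas $1/q_i\to2$. Hence, for $q$ near this point, the numbers $1/q_i$ are the first three positive eigenvalues.

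Now take $q=(r,s,s)$ with $r=(1+\varepsilon)s$, scaled so that $\mathcal A(q)=2\pi$, and let $\varepsilon\downarrow0$. Then $g_q$ has area $4\pi$ and $r,s\to\frac12$. For small $\varepsilon$ we have $\lambda_1=1/r$ and $\lambda_2=\lambda_3=1/s$. The upper bound in (2) gives $H\le(r-s)^2/(5s)$, while (6) gives $\delta\ge4(r-s)/(3r)>0$. Therefore $\lambda_1\to2^-$ and
$$
\frac9{160}\le\frac H{\delta^2}\le\frac{9r^2}{80s}\longrightarrow\frac9{160}.\qquad\blacksquare
$$

## 5. Supplement: all three eigenvalues

This section is not needed for Theorem 1. Part (b) below is [WZ1, Theorem 1.2], where the constant is $1/183$.

**Theorem 3.** *Let $g$ be a metric on $\mathbb S^2$.*

*(a) We have $\operatorname{Area}(g)\le2\mathcal A(\lambda_1^{-1},\lambda_2^{-1},\lambda_3^{-1})$, with equality for $g=g_q$ whenever $q$ is near $(\frac12,\frac12,\frac12)$.*

*(b) If $\operatorname{Area}(g)=4\pi$, then $H(g)\ge\frac1{178}\sum_{i=1}^3(\lambda_i-2)^2$. The exponent $2$ is sharp.*

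We use two further published results.

* If smooth metrics on $\mathbb S^2$ converge uniformly to a smooth metric, then their orientation-preserving uniformizing maps, normalized at three points, converge uniformly, and so do the inverse maps [AhB].
* If $\operatorname{Area}(g)=4\pi$, then $\lambda_3\le6$ [KNPP]. We need this only for (b), whose proof in [WZ1] also uses it.

The statements about equality and sharpness follow from Section 4, so it remains to prove the two inequalities.

*Proof of (a).* Let $Q$ be a positive definite symmetric $3\times3$ matrix, with eigenvalues $q_1\ge q_2\ge q_3$. Let $G_Q$ be the orientation-preserving diffeomorphism of $\mathbb S^2$, fixing three chosen points, for which $Q^{1/2}G_Q$ is conformal. By [AhB], $G_Q$ and $G_Q^{-1}$ depend continuously on $Q$. Extend both to $B$, homogeneously of degree one.

Let $N$ be the Gram matrix of the three components of $G_Q$ with respect to the Dirichlet form. By conformal invariance, $N$ is also the Dirichlet Gram matrix of $x_1,x_2,x_3$ for the metric $\langle Q\,dx,dx\rangle$. So $N$ is positive definite and continuous in $Q$. Moreover,
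$$
\operatorname{tr}(QN)=D(Q^{1/2}G_Q)=2\mathcal A(q_1,q_2,q_3).
$$

For $a\in B$, put $u=G_Q\circ\Phi_{G_Q^{-1}(a)}$. Let $m\in\mathbb R^3$ be the mean of $u$ with respect to $dv_g$, and set
$$
M=\int(u-m)(u-m)^{T}\,dv_g,\qquad R=N^{-1/2}MN^{-1/2}.
$$
Both $m$ and $R$ are continuous in $(a,Q)$, by dominated convergence. If $|a|=1$, then $u\equiv a$, so $m=a$ and $R=0$. If $|a|<1$, the components of $u-m$ have mean zero and Dirichlet Gram matrix $N$. By min–max, the $i$-th largest eigenvalue of $R$ then lies in $[0,\lambda_i^{-1}]$.

Fix $\varepsilon>0$ and let $K=\{Q:\varepsilon I\le Q\le(\lambda_1^{-1}+\varepsilon)I\}$. By Brouwer's theorem, the continuous self-map
$$
(a,Q)\longmapsto\Big(\frac{a-m}{\max\{1,|a-m|\}},\ R+\varepsilon I\Big)
$$
of the compact convex set $B\times K$ has a fixed point. Its first component vanishes when $|a|=1$. So the fixed point has $|a|<1$, which forces $m=0$. Consequently,
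$$
\operatorname{Area}(g)=\operatorname{tr}M=\operatorname{tr}(RN)\le\operatorname{tr}(QN)=2\mathcal A(q_1,q_2,q_3),\qquad q_i\le\lambda_i^{-1}+\varepsilon .
$$
The area of an ellipsoid is the following integral over the unit round sphere:
$$
\mathcal A(q)=\int_{\mathbb S^2}\big(q_2q_3x_1^2+q_1q_3x_2^2+q_1q_2x_3^2\big)^{1/2}. \tag{7}
$$
It is continuous and increasing in each $q_i$. Letting $\varepsilon\to0$ proves (a). $\blacksquare$

*Proof of (b).* Part (a), formula (7) and the Cauchy–Schwarz inequality give $\sum_{i<j}(\lambda_i\lambda_j)^{-1}\ge\frac34$. Put $y_i=\lambda_i^{-1}-\frac12$, so that $\sum y_i=H$. The last inequality becomes
$$
y_1^2+y_2^2+y_3^2\le H^2+2H. \tag{8}
$$
We must bound $T:=\sum(\lambda_i-2)^2=\sum4\lambda_i^2y_i^2$. If $\lambda_3\le4$, then
$$
T\le\min\{12,\ 64H(H+2)\}\le160H,
$$
where we use the first bound for $H\ge\frac12$ and the second for $H\le\frac12$.

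Suppose now that $4<\lambda_3\le6$. Let $-n$ be the sum of the negative $y_i$, so the others sum to $H+n$. Since $y_1\ge0>y_3>-\frac12$, one of these two groups has one element, the other has two, and
$$
\frac14<\frac12-\frac1{\lambda_3}\le n<1.
$$
As $H\ge0$, in either case $\sum y_i^2\ge\frac12(H+n)^2+n^2$. By (8), $3n^2\le(4-2n+H)H$. It follows that
$$
3n^2\le\big(3+(1-n)^2\big)H. \tag{9}
$$
Indeed, (9) follows from the preceding inequality if $H\le n^2$, and is trivial otherwise.

By (9), the terms with $y_i<0$ contribute to $T$ at most
$$
4\lambda_3^2n^2\le\frac43\Big(3\lambda_3^2+\big(1+\tfrac12\lambda_3\big)^2\Big)H\le\frac{496}3H .
$$
If $y_i\ge0$, then $(2-\lambda_i)^2=2\lambda_i(2-\lambda_i)y_i\le2y_i$. Also $n\le4n^2\le\frac{16}3H$ by (9). So these terms contribute at most $2(H+n)\le\frac{38}3H$. Adding the two contributions gives $T\le178H$. $\blacksquare$
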